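\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\End}{End}
\newcommand{\Ht}{\widetilde H}

\begin{document}

\title[The Theta operator conjecture from the spectrum of $D_0$]
{The Theta operator conjecture from the simple spectrum of $D_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D'Adderio, Iraci and Vanden Wyngaerd conjectured that
$[\Theta_k,D_1]=\sum_{i=1}^k(-1)^iD_{i+1}\Theta_{k-i}$.
Romero deduced this identity, and a one-parameter deformation of it,
from the five-term relation of Garsia and Mellit. We give a one-page
proof of both statements that does not assume the five-term relation.
It uses two textbook facts about Macdonald polynomials: they are
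eigenfunctions of $D_0$ with known eigenvalues, and multiplication by
$e_1$ adds one cell. The five-term relation comes out along the way from
a two-line computation: its two sides conjugate $D_0$ to the same operator.
\end{abstract}

\maketitle

\section{Statement and background}

\subsection*{Notation}
Let $q,t,v$ be indeterminates and put $M=(1-q)(1-t)$. Let $\Lambda$ be the
ring of symmetric functions over $\mathbb Q(q,t,v)$, with its basis
$\{\Ht_\mu\}$ of modified Macdonald polynomials. We use plethystic notation,
with $\Exp[X]=\sum_{n\ge0}h_n[X]$, and identify a symmetric function with the
operator of multiplication by it. The operators $D_k$ of Garsia, Haiman and
Tesler \cite{GHT} are defined by
\[
D_kF[X]=F\Bigl[X+\frac Mw\Bigr]\Exp[-wX]\,\Big|_{w^k}
\qquad(k\in\mathbb Z).
\]

A cell $c=(i,j)$ of a partition has weight $\chi_c=q^it^j$, the corner cell
being $(0,0)$. Put $B_\mu=\sum_{c\in\mu}\chi_c$, and define three invertible
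diagonal operators by
\[
\nabla\Ht_\mu=\prod_{c\in\mu}(-\chi_c)\,\Ht_\mu,\qquad
\Delta\Ht_\mu=\prod_{c\in\mu}(1-v\chi_c)\,\Ht_\mu,\qquad
\Pi\Ht_\mu=\prod_{\substack{c\in\mu\\c\ne(0,0)}}(1-\chi_c)\,\Ht_\mu .
\]
The sign in $\nabla$ follows \cite{GM,Rom}. The Theta operators \cite{DIV} and
their deformations \cite{Rom} are
\[
\Theta_k=\Pi\,e_k[X/M]\,\Pi^{-1},\qquad
\Theta_{k,v}=\Delta\,e_k[X/M]\,\Delta^{-1}.
\]
As is now standard \cite{DR,DIIP}, the formula for $\Theta_k$ is used in
positive degree, while $\Theta_0(1)=1$ and $\Theta_k(1)=0$ for $k\ge1$.
The remark after the proof explains why this convention is needed.

\begin{theorem}
For every $k\ge0$, the following identities hold on $\Lambda$:
\begin{align}
[\Theta_{k,v},D_1]&=\sum_{i=1}^k(-1)^iD_{i+1}\Theta_{k-i,v},\label{eq:mainv}\\
[\Theta_{k},D_1]&=\sum_{i=1}^k(-1)^iD_{i+1}\Theta_{k-i}.\label{eq:main}
\end{align}
\end{theorem}

\subsection*{Previous work}
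Identity \eqref{eq:main} is Conjecture~10.3 of D'Adderio, Iraci and Vanden
Wyngaerd \cite{DIV}. Romero \cite{Rom} proved it in the stronger form
\eqref{eq:mainv}. His proof is a short deduction from the five-term relation
of Garsia and Mellit \cite{GM}, which is equation \eqref{eq:five} below and
which settled a conjecture of Bergeron and Haiman \cite{BH}.

The difficulty lies in that relation. Garsia and Mellit prove it by bounding
the exponents in a two-variable series of operators from both sides. One bound
follows from the Pieri rules. The other requires a partially defined
homomorphism on continuous operators on a completion of $\Lambda$, and a lemma
expressing every Delta operator of degree $d$ through $d$-fold products of the
$D_k$. That lemma rests in turn on Tesler's identity \cite{GHT}, on the
Macdonald Cauchy formula, and on two theorems of Bergeron, Garsia, Leven and
Xin \cite{BGLX}.

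There is also a topological route to the five-term relation. Hu \cite{Hu} and
Nakamura \cite{Nak} proved a pentagon relation for skeins, which yields it after
passing to the elliptic Hall algebra; see \cite{Hu,Zen}. Among later works on
Theta operators, Romero and Wen \cite{RW} deduce a wreath analogue of
\eqref{eq:mainv} from wreath five-term relations. D'Adderio, Interdonato, Iraci
and Pagaria \cite{DIIP} extend the Theta operators to the Dyck path algebra, and
they quote \eqref{eq:main} in order to identify their extension with the
original operators. The simplest earlier proof of the Theorem that we know is
thus \cite{Rom} together with \cite{GM}.

\subsection*{What is new}
We prove the Theorem from the following two facts alone.
\begin{enumerate}
\item[(A)] \emph{The eigenvalue equation.}
For every partition $\mu$,
\[D_0\Ht_\mu=(1-MB_\mu)\Ht_\mu .\]
\item[(B)] \emph{Multiplication by $e_1$ adds one cell.}
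There are scalars $d_{\mu,c}$ such that
\[e_1\Ht_\mu=\sum_c d_{\mu,c}\,\Ht_{\mu+c},\]
where $c$ runs over the cells that can be added to $\mu$.
\end{enumerate}
Fact (A) is \cite[Theorem~1.2]{GHT}. It is the plethystic form of the equation
by which Macdonald constructs his polynomials \cite[VI.4]{Mac}. Fact (B) is part
of the first case of the Pieri rule \cite[VI, (6.24)]{Mac}, since the
substitution leading to the modified basis only rescales $e_1$. We never need
the values of the $d_{\mu,c}$. Both facts already underlie the earlier proof.

The new ingredient is Step~3 below. There the five-term relation is proved by
conjugating the single operator $D_0$, and this replaces the whole argument of
\cite{GM} described above. In particular, we use no Tesler identity, scalar
product, Cauchy formula or higher Pieri rule, and no expansion of Delta
operators in the $D_k$. Steps~1 and~2 are routine and essentially known
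\cite{GHT,Rom}, and Step~4 is a shortened form of Romero's deduction. All four
steps are proved in full.

\section{The proof}

We work in the ring $\End(\Lambda)[[z]]$, where every series with constant term
$1$ is invertible. Let
\[
P=P(z)=\Exp[-zX/M]=\sum_{k\ge0}(-z)^ke_k[X/M],
\]
and define two conjugates of this series:
\[
T=\Delta P(z)\Delta^{-1}=\sum_{k\ge0}(-z)^k\Theta_{k,v},
\qquad\qquad
Q=\nabla P(vz)\nabla^{-1}.
\]

\subsection*{Step 1: moving $D_k$ past $P$}
The substitution $X\mapsto X+M/w$ multiplies $\Exp[-zX/M]$ by
$\Exp[-z/w]=1-z/w$. So the definition of $D_k$ gives
\begin{equation}\label{eq:DP}
D_kP=P\,(D_k-zD_{k+1}).
\end{equation}

\subsection*{Step 2: adding one cell}
For $k=0$, the coefficient of $z$ in \eqref{eq:DP} says that
$MD_1=D_0e_1-e_1D_0$. Hence, by (A) and (B),
\[
D_1\Ht_\mu=\sum_c(-\chi_c)\,d_{\mu,c}\,\Ht_{\mu+c}.
\]
For any operator $L$, passing to $\nabla L\nabla^{-1}$ multiplies the
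coefficient of $\Ht_{\mu+c}$ in $L\Ht_\mu$ by $-\chi_c$, and passing to
$\Delta L\Delta^{-1}$ multiplies it by $1-v\chi_c$. The operators $e_1$ and
$D_1$ have no other nonzero coefficients, so
\begin{equation}\label{eq:cell}
D_1=\nabla e_1\nabla^{-1},\qquad\qquad
\Delta D_1\Delta^{-1}=D_1+v\,\nabla D_1\nabla^{-1}.
\end{equation}
The multiplication operators $P(vz)$ and $e_1$ commute. Conjugating by $\nabla$,
we see that \emph{$Q$ commutes with $D_1$}.

\subsection*{Step 3: conjugating $D_0$}
By \eqref{eq:DP} we have $P(z)^{-1}D_0P(z)=D_0-zD_1$, and the same holds with
$vz$ in place of $z$. By (A), the operator $D_0$ commutes with $\Delta$ and
$\nabla$. Since $Q$ commutes with $D_1$, we get
\begin{alignat*}{2}
T^{-1}D_0\,T&=\Delta\,(D_0-zD_1)\,\Delta^{-1}
  &&=D_0-z\,\Delta D_1\Delta^{-1},\\
(PQ)^{-1}D_0\,(PQ)&=Q^{-1}(D_0-zD_1)\,Q
  &&=D_0-vz\,\nabla D_1\nabla^{-1}-zD_1.
\end{alignat*}
The right-hand sides are equal by \eqref{eq:cell}. Therefore $U=PQT^{-1}$
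commutes with $D_0$.

Write $U=\sum_{k\ge0}z^kU_k$. The eigenvalues $1-MB_\mu$ of $D_0$ are distinct,
because $B_\mu$ lists the cells of $\mu$. Each $U_k$ commutes with $D_0$, so it
is diagonal in the basis $\{\Ht_\mu\}$ and preserves degree. But $U_k$ also
raises degree by $k$, because this is true of the coefficients of $z^k$ in $P$,
$Q$ and $T^{-1}=\Delta\Exp[zX/M]\Delta^{-1}$. Hence $U_k=0$ for $k\ge1$. Since
$U_0=1$, we obtain the five-term relation
\begin{equation}\label{eq:five}
T=PQ,\qquad\text{that is,}\qquad
\Delta P(z)\Delta^{-1}=P(z)\,\nabla P(vz)\nabla^{-1}.
\end{equation}

\subsection*{Step 4: conclusion}
By \eqref{eq:DP}, the following sum telescopes:
\begin{equation}\label{eq:tel}
\sum_{i\ge0}z^iD_{i+1}P
=P\sum_{i\ge0}\bigl(z^iD_{i+1}-z^{i+1}D_{i+2}\bigr)=PD_1 .
\end{equation}
Using \eqref{eq:five}, the relation $QD_1=D_1Q$, and \eqref{eq:tel}, we find
\[
TD_1=PQD_1=PD_1Q=\sum_{i\ge0}z^iD_{i+1}\,PQ=\sum_{i\ge0}z^iD_{i+1}\,T .
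\]
The coefficient of $(-z)^k$ reads
$\Theta_{k,v}D_1=\sum_{i=0}^k(-1)^iD_{i+1}\Theta_{k-i,v}$, which is
\eqref{eq:mainv}.

It remains to set $v=1$. In positive degree, the factor $1-v$ of the corner cell
cancels between $\Delta$ and $\Delta^{-1}$, and no other factor $1-v\chi_c$
vanishes at $v=1$. So in positive degree the matrix of $\Theta_{k,v}$ is regular
at $v=1$ and specializes to that of $\Theta_k$. On constants,
$\Theta_{0,v}(1)=1$. For $k\ge1$, the function
$\Theta_{k,v}(1)=\Delta\bigl(e_k[X/M]\bigr)$ is a polynomial in $v$ divisible by
$1-v$, so it specializes to $0=\Theta_k(1)$. Thus \eqref{eq:mainv} specializes
to \eqref{eq:main}. \qed

\section{Remarks}

\begin{remark}[Constants]
Suppose that the formula $\Theta_k=\Pi e_k[X/M]\Pi^{-1}$ is also used on
constants, with $\Pi(1)=1$. In positive degree neither \eqref{eq:main} nor its
proof changes. On constants, however, \eqref{eq:main} becomes false. Indeed, for
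$k=1$ the right side applied to $1$ is unchanged, while the left side changes by
$-D_1(e_1)/M=e_1^2/M-e_2\ne0$.
\end{remark}

\begin{remark}[Formulas for the $D_k$]
Equations \eqref{eq:tel} and \eqref{eq:cell} also give the expressions for the
$D_k$ stated in \cite[Theorem~3.2]{Rom}:
\[
\sum_{k\ge1}z^kD_k=z\,PD_1P^{-1}=z\,P\,\nabla e_1\nabla^{-1}P^{-1}.
\]
Starting the telescoping sum at $D_r$ gives
$PD_rP^{-1}=\sum_{i\ge0}z^iD_{r+i}$ for every $r\in\mathbb Z$.
\end{remark}

\begin{remark}[Related ideas]
Written in the Macdonald basis, the case $k=0$ of \eqref{eq:DP} is, up to
duality, the recursion for Pieri coefficients of Bergeron and Haiman \cite{BH}.
Testing a pentagon identity by its conjugation action is a familiar device for
the quantum dilogarithm, and characterizing a series by a recursion is also used
in skein theory \cite{Nak}. What makes the present proof short is that one test
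operator suffices, because $D_0$ has simple spectrum, and that its conjugates by
$P$, $Q$ and $T$ are all linear in $z$. The identity \eqref{eq:five}, to all
orders in $z$, thereby reduces to the one-cell identities \eqref{eq:cell}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BGLX}
F.~Bergeron, A.~Garsia, E.~Sergel Leven and G.~Xin,
\emph{Some remarkable new plethystic operators in the theory of Macdonald
polynomials}, J. Comb. \textbf{7} (2016), 671--714.

\bibitem{BH}
F.~Bergeron and M.~Haiman,
\emph{Tableaux formulas for Macdonald polynomials},
Internat. J. Algebra Comput. \textbf{23} (2013), 833--852.

\bibitem{DIIP}
M.~D'Adderio, G.~Interdonato, A.~Iraci and R.~Pagaria,
\emph{Leaving the Hall: explicit formulas for Negu\c{t} operators},
arXiv:2608.14836.

\bibitem{DIV}
M.~D'Adderio, A.~Iraci and A.~Vanden Wyngaerd,
\emph{Theta operators, refined Delta conjectures, and coinvariants},
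Adv. Math. \textbf{376} (2021), 107447; arXiv:1906.02623.

\bibitem{DR}
M.~D'Adderio and M.~Romero,
\emph{New identities for Theta operators},
Trans. Amer. Math. Soc. \textbf{376} (2023); arXiv:2012.06402.

\bibitem{GHT}
A.~M.~Garsia, M.~Haiman and G.~Tesler,
\emph{Explicit plethystic formulas for Macdonald $q,t$-Kostka coefficients},
S\'em. Lothar. Combin. \textbf{42} (1999), Art.~B42m.

\bibitem{GM}
A.~Garsia and A.~Mellit,
\emph{Five-term relation and Macdonald polynomials},
J. Combin. Theory Ser.~A \textbf{163} (2019), 182--194; arXiv:1604.08655.

\bibitem{Hu}
M.~Hu, \emph{A proof of the pentagon relation for skeins}, arXiv:2401.10817.

\bibitem{Mac}
I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed.,
Oxford University Press, 1995.

\bibitem{Nak}
L.~Nakamura,
\emph{Recursion relations and BPS-expansions in the HOMFLY-PT skein of the solid
torus}, arXiv:2401.10730.

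\bibitem{Rom}
M.~Romero, \emph{A proof of the Theta Operator Conjecture},
arXiv:2004.05259 (April 2020).

\bibitem{RW}
M.~Romero and J.~J.~Wen,
\emph{Five-term relations for wreath Macdonald polynomials and tableau formulas
for Pieri coefficients}, arXiv:2505.15606.

\bibitem{Zen}
Y.~Zenkevich, \emph{On pentagon identity in Ding--Iohara--Miki algebra},
arXiv:2112.14687.

\end{thebibliography}

\end{document}
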